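\documentclass[reqno]{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pos}{Pos}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{K3 surfaces with the same Hilbert schemes of points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that arbitrarily many pairwise non-isomorphic K3 surfaces can have
isomorphic Hilbert schemes of $n$ points, simultaneously for all $n\geq 2$ up to
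any given bound. This happens for a dense set of polarized K3 surfaces in every
degree. In the opposite direction, every projective K3 surface $S$ is determined
by $S^{[n]}$ as soon as $n$ exceeds an explicit bound depending on its
N\'eron--Severi lattice.
\end{abstract}

\maketitle

\section{Introduction}

A surface can often be recovered from its Hilbert scheme of $n$ points. By a
theorem of Belmans--Oberdieck--Rennemo~\cite{BOR}, if $S$ is weak del Pezzo or of
general type and is not a product of curves, then every isomorphism
$S^{[n]}\cong S'^{[n]}$ is \emph{natural}, that is, induced by an isomorphism
$S\cong S'$. K3 surfaces behave differently. Beauville~\cite{Beauville2} found a
non-natural involution on the Hilbert square of a quartic, and
Yoshioka~\cite{Yoshioka} found pairs of non-isomorphic K3 surfaces with isomorphic
Hilbert schemes.

This phenomenon has been studied in detail in Picard number one.
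Debarre--Macr\`i~\cite{DM} and Zuffetti~\cite{Zuffetti} determined the degrees in
which two such surfaces have the same Hilbert square, and
Meachan--Mongardi--Yoshioka~\cite{MMY} studied when their Hilbert schemes are
birational. In this setting a Hilbert scheme comes from at most two surfaces
(Remark~\ref{rem:rank1}). In any Picard number it comes from finitely many, because
these surfaces are Fourier--Mukai partners~\cite{BrM}. The number of partners of a
K3 surface is unbounded, by Oguiso~\cite{Oguiso}. So is the number of abelian
surfaces with a given Kummer surface, by Hosono--Lian--Oguiso--Yau~\cite{HLOY}.

We address two questions. How many K3 surfaces can have the same Hilbert scheme? How
many of the varieties $S^{[2]},S^{[3]},\dots$ are needed to recover $S$? To our
knowledge the published examples concern two surfaces at a time. Our main result
(see Section~\ref{ss:main}) says that neither number is bounded, even on an
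arbitrarily small open subset of the moduli space $\cF_{2t}$ of primitively
polarized complex K3 surfaces of degree $2t$.

\begin{theorem}\label{thm:A}
Let $t\geq 1$, $m\geq 2$ and $r\geq 1$. There exist pairwise non-isomorphic K3
surfaces $S_1,\dots,S_r$, each of Picard number two and with a primitive
polarization of degree $2t$, such that
$$
S_1^{[n]}\cong S_2^{[n]}\cong\dots\cong S_r^{[n]}\qquad\text{for all }2\leq n\leq m.
$$
Moreover, the polarized surfaces which occur as $S_1$ are dense in $\cF_{2t}$ for
the classical topology.
\end{theorem}

The bound $m$ cannot be removed, as the second result shows.

\begin{theorem}\label{thm:B}
Let $S$ be a projective K3 surface of Picard number $\rho$, and let $e$ be the
exponent of the group $\NS(S)^\ast/\NS(S)$. If $n>4\rho^2e$, then for every
projective K3 surface $S'$, every isomorphism $S^{[n]}\cong S'^{[n]}$ is natural.
In particular $S^{[n]}$ determines $S$, and $\Aut(S^{[n]})=\Aut(S)$.
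\end{theorem}

Thus, for a set $I$ of integers $n\geq 2$, the collection $(S^{[n]})_{n\in I}$
determines every projective K3 surface $S$ if and only if $I$ is infinite. For
automorphisms in Picard number one, a sharper form of Theorem~\ref{thm:B} is due to
Alberto Cattaneo~\cite{Cattaneo}.

The surfaces in Theorem~\ref{thm:A} are obtained by changing signs in the gluing of
the N\'eron--Severi and transcendental lattices, as in~\cite{Oguiso}. To identify
their Hilbert schemes by the Torelli theorem, we need isometries which realize these
signs and also respect the ample cones. Amerik--Verbitsky~\cite{AV} construct
automorphisms by choosing lattices in which the ample cone has no walls. This is
impossible here: the Hilbert--Chow morphism always gives a wall, and for given $t$
and $n$ the polarization may force flopping walls too. We arrange instead that the
walls are pairwise disjoint. Pell's equation on two of them then gives a Zariski
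dense group preserving a chamber, and strong approximation for this group produces
all the signs.

\section{Preliminary results}

All K3 surfaces are complex and projective. Lattices are even and non-degenerate.
We write $A_L=L^\ast/L$ for the discriminant group of a lattice $L$, with its
quadratic form, and $\Lambda=U^{\oplus 3}\oplus E_8(-1)^{\oplus 2}$ for the K3
lattice.

\subsection{Binary lattices and Pell's equation}

We record two classical facts.

\begin{lemma}\label{lem:pell}
Let $L$ be a lattice of signature $(1,1)$ and put $D=-\det L$.
\begin{enumerate}
\item If $D$ is not a square, then $L$ has an isometry with real eigenvalues
$\eta>1$ and $\eta^{-1}$. Its eigenlines are the two isotropic lines of $L_\RR$, and
these are irrational.
\item The image of any homomorphism $O(L)\to\{\pm1\}^k$ has order at most $8$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\left(\begin{smallmatrix}a&b\\b&c\end{smallmatrix}\right)$ be a Gram matrix of
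$L$. The endomorphism $J=\left(\begin{smallmatrix}-b&-c\\a&b\end{smallmatrix}\right)$
is skew-adjoint and $J^2=D\id$. If $(x,y)$ is a positive solution of $x^2-Dy^2=1$,
then $x\id+yJ$ is an isometry with eigenvalues $x\pm y\sqrt D$. These are irrational,
so the eigenlines are irrational and isotropic. This proves~(1).

The group $O(L_\RR)$ has four components and its identity component is isomorphic
to $\RR$. Its discrete subgroup $O(L)$ therefore has a cyclic subgroup of index at
most four, which gives~(2).
\end{proof}

\subsection{Strong approximation}

The following theorem is due to Matthews--Vaserstein--Weisfeiler~\cite{MVW},
Weisfeiler~\cite{Weisfeiler} and Nori~\cite{Nori}. Let $G\subset GL_d$ be a connected,
simply connected, absolutely almost simple group over $\QQ$. If a subgroup of
$G(\QQ)$ is finitely generated and Zariski dense, then for $p_0$ large enough it is
a dense subgroup of $\prod_{p>p_0}G(\ZZ_p)$. We use it in the following form.

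\begin{prop}\label{prop:approx}
Let $P$ be a lattice of rank three and let $\Gamma\subset SO(P)$ be a finitely
generated subgroup, Zariski dense in $SO(P_\CC)$. There is an integer $p_0$ with the
following property. Let $\Sigma$ be a finite set of primes $p>p_0$, and for
$p\in\Sigma$ let $g_p\in SO(P\otimes\ZZ_p)$ have trivial spinor norm. Then some
$g\in\Gamma$ satisfies $g\equiv g_p \pmod{p^2}$ for all $p\in\Sigma$.
\end{prop}

\begin{proof}
The image of $\Gamma$ under the spinor norm is finitely generated and killed by two,
hence finite. So the preimage of $\Gamma$ in $\Spin(P)(\QQ)$ maps onto a subgroup of
finite index in $\Gamma$, and it is finitely generated and Zariski dense. For large
$p$ the morphism $\Spin(P)\to SO(P)$ is finite over $\ZZ_p$, so a lift of $g_p$ to
$\Spin(P)(\QQ_p)$ lies in $\Spin(P)(\ZZ_p)$. Now apply the theorem to $G=\Spin(P)$.
\end{proof}

\subsection{Basic facts on $S^{[n]}$}

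Let $S$ be a K3 surface and $n\geq2$. For the Beauville--Bogomolov form there is an
orthogonal decomposition~\cite{Beauville1}
$$
H^2(S^{[n]},\ZZ)=H^2(S,\ZZ)\oplus\ZZ\delta,\qquad \delta^2=2-2n,
$$
compatible with Hodge structures. Here $2\delta$ is the class of the exceptional
divisor $E$ of the Hilbert--Chow morphism. If $h$ is ample on $S$, then $h$ is nef
on $S^{[n]}$ and $h-b\delta$ is ample for small $b>0$. The \emph{positive cone} is the
component of $\{x\in\NS(S^{[n]})_\RR\mid x^2>0\}$ containing the ample classes.

\begin{prop}[Bayer--Macr\`i]\label{prop:walls}
There is a set $W\subset\NS(S^{[n]})$ of classes with
$$
-2(n-1)^2(n+3)\leq w^2<0
$$
such that the ample cone of $S^{[n]}$ is a connected component of the complement of
$\bigcup_{w\in W}w^\perp$ in the positive cone. For $n=2$ one can take $W$ to consist
of classes of square $-2$ and of classes of square $-10$ lying in
$2\NS(S)\oplus\ZZ\delta$.
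\end{prop}

\begin{proof}
Identify $H^2(S^{[n]},\ZZ)$ with $v^\perp$ in the Mukai lattice, where $v=(1,0,1-n)$
has square $2n-2$. By~\cite[Theorem~12.1]{BM}, the ample cone is a chamber for the
hyperplanes $a^\perp$, with $a$ algebraic, $a^2\geq-2$ and $0\leq(a,v)\leq n-1$. Such
a hyperplane equals $w^\perp$ for $w=v^2a-(a,v)v\in v^\perp$, and it meets the
positive cone only if $w^2<0$. We have
$$
w^2=v^2\bigl(v^2a^2-(a,v)^2\bigr)\geq-2(n-1)^2(n+3).
$$
Let $n=2$. If $(a,v)=0$ we may replace $w$ by $a$, which has square $-2$. If $(a,v)=1$,
then $w=2a-v$ has square $-2$ or $-10$ and pairs evenly with $v^\perp$.
\end{proof}

\begin{prop}[Verbitsky, Markman]\label{prop:torelli}
Let $\Phi\colon H^2(S^{[n]},\ZZ)\to H^2(S'^{[n]},\ZZ)$ be a Hodge isometry. Assume
that $\Phi$ maps some ample class to an ample class and that $\Phi(\delta)-\delta'$ is
divisible by $2n-2$. Then $S^{[n]}\cong S'^{[n]}$.
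\end{prop}

\begin{proof}
A deformation from $S$ to $S'$ gives a parallel transport operator $\Psi$ with
$\Psi(\delta)=\delta'$. The isometry $\Psi^{-1}\Phi$ acts trivially on the
discriminant group, which is generated by $\delta/(2n-2)$. Both $\Phi$ and $\Psi$
respect the orientation of positive three-dimensional subspaces defined by the real
and imaginary parts of the symplectic form and a K\"ahler class.
By~\cite[Lemma~9.2]{Markman}, an orientation-preserving isometry acting as $\pm1$ on
the discriminant group is a monodromy operator. So $\Phi$ is a parallel transport
operator. Since it is a Hodge isometry mapping a K\"ahler class to a K\"ahler class,
it is induced by an isomorphism~\cite[Theorem~1.3]{Markman}.
\end{proof}

\section{The ample cone of $S^{[n]}$}

\subsection{Lattices with disjoint walls}\label{ss:disjoint}

Fix $t\geq1$ and $m\geq 2$, and put $B=2(m-1)^2(m+3)$. By Dirichlet's theorem we can
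choose a prime
\begin{equation}\label{eq:ell}
\ell\equiv-1 \pmod{8t\cdot(B^2)!}.
\end{equation}
Then $-1$ is not a square modulo $\ell$, whereas by quadratic reciprocity every prime
factor of $t\cdot(B^2)!$ is a non-zero square modulo $\ell$.

Let $M$ be a positive integer divisible by $\ell$ but not by $\ell^2$. For
$2\leq n\leq m$ consider the orthogonal sum
$$
P_n=\ZZ H\oplus\ZZ F\oplus\ZZ\delta,\qquad H^2=2t,\quad F^2=-2M,\quad\delta^2=2-2n.
$$
Let $\Pos\subset P_n\otimes\RR$ be the component of $\{x^2>0\}$ containing $H$. We call
$w\in P_n$ \emph{short} if $-B\leq w^2<0$, and we then call $w^\perp\cap\Pos$ a
\emph{wall}. The vector $\delta$ is short. As short vectors have bounded square, the
walls form a locally finite family in $\Pos$. The connected components of their
complement are the \emph{chambers}.

\begin{lemma}\label{lem:disjoint}
\
\begin{enumerate}
\item Two short vectors never span a negative definite plane. In particular,
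distinct walls are disjoint.
\item If $y\in P_n$ has negative square prime to $\ell$, for instance if $y$ is short,
then $-\det(y^\perp\cap P_n)$ is not a square.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that the short vectors $w_i=x_iH+y_iF+z_i\delta$, $i=1,2$, span a negative
definite plane. Their Gram determinant $d$ satisfies $1\leq d\leq B^2$. Since $\ell$
divides $M$,
$$
d\equiv-4t(n-1)(x_1z_2-x_2z_1)^2\pmod\ell .
$$
The integers $d$, $t$ and $n-1$ are non-zero squares modulo $\ell$, so $-1$ is a square,
which is false. The orthogonal complement of a point of $\Pos$ is negative definite,
so no point lies on two walls.

For (2), note that $\det P_n=8tM(n-1)$ has $\ell$-adic valuation one and differs from
$y^2\det(y^\perp\cap P_n)$ by a square factor. Hence $\det(y^\perp\cap P_n)$ has odd
valuation.
\end{proof}

The only wall through $H$ is thus that of $\delta$. We denote by $\cC_n$ the chamber
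containing the points $x$ near $H$ with $(x,\delta)>0$. It contains $H-b\delta$ for
small $b>0$.

\begin{prop}\label{prop:chamber}
Let $S$ be a K3 surface such that $\NS(S)$ is identified with $\ZZ H\oplus\ZZ fF$ for
some integer $f\geq1$, with $H$ in the positive cone of $S$. Then $H$ is ample, and for
$2\leq n\leq m$ the chamber $\cC_n$ is contained in the ample cone of $S^{[n]}$.
\end{prop}

\begin{proof}
A class of square $-2$ on $S$ would be a short vector orthogonal to $\delta$, which
Lemma~\ref{lem:disjoint} forbids. So $H$ is ample. Since $\NS(S^{[n]})\subset P_n$, the
classes in Proposition~\ref{prop:walls} are short, and the connected set $\cC_n$ meets
none of their hyperplanes. It contains the ample class $H-b\delta$ for small $b>0$, so
it lies in the ample cone.
\end{proof}

\subsection{A bound on the nef cone}

In this subsection $S$ is any K3 surface, and $\rho$ and $e$ are as in
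Theorem~\ref{thm:B}.

\begin{lemma}\label{lem:curve}
Let $h\in\NS(S)_\RR$ and $b\in\RR$. If $h-b\delta$ is nef on $S^{[n]}$, then $b\geq0$ and
$h\cdot L\geq(n-1)b$ for every non-zero effective divisor $L$ on $S$.
\end{lemma}

\begin{proof}
On a curve contracted by the Hilbert--Chow morphism, $h$ has degree zero and $\delta$
has negative degree. So $b\geq 0$, and we may assume that $L$ is an integral curve.
Choose distinct smooth points $x_1,\dots,x_{n-1}$ of $L$. The map
$x\mapsto\{x,x_1,\dots,x_{n-1}\}$ extends to a morphism from the normalization of $L$ to
$S^{[n]}$, under which $h$ has degree $h\cdot L$. The preimage of $E$ is supported at the
$x_i$. Each has multiplicity two, because $E\subset S^{[2]}$ pulls back to twice the
exceptional divisor on the blow-up of $S\times S$ along the diagonal. Thus $\delta$ has
degree $n-1$.
\end{proof}

\begin{lemma}\label{lem:small}
If $h$ lies in the positive cone of $S$, there is a non-zero effective divisor $L$ with
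$h\cdot L\leq\frac54\rho\sqrt{e\,h^2}$.
\end{lemma}

\begin{proof}
We may assume $h^2=1$. Put $N=\NS(S)$. By Riemann--Roch, a class $L\in N$ with
$L^2\geq0$ and $h\cdot L>0$ is effective. Give $N_\RR$ the Euclidean norm
$\|x\|^2=2(h\cdot x)^2-x^2$. We have $|x^2|\leq\|x\|^2$ and $|h\cdot x|\leq\|x\|$. The
Euclidean dual of $N$ is the image of $N^\ast$ under $x\mapsto2(h\cdot x)h-x$, a map which
preserves the norm.

Suppose first that some non-zero $y\in N^\ast$ has $\|y\|^2<1/e$. Then $ey\in N$, so
$e\,y^2$ is an integer of absolute value less than one, and $y^2=0$. By the Hodge index
theorem $h\cdot y\neq0$. One of the classes $L=\pm ey$ is therefore effective, and
$h\cdot L<\sqrt e$.

Otherwise, we use Banaszczyk's transference theorem~\cite{Banaszczyk}: the covering
radius of a Euclidean lattice of rank $\rho$, times the length of a shortest non-zero
vector of its dual, is at most $\rho/2$. So every point of $N_\RR$ is within distance
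$R=\rho\sqrt e/2$ of $N$. Hence $N$ contains a class
$$
L=\bigl(\tfrac32R+u\bigr)h+z,\qquad h\cdot z=0,\quad u^2+\|z\|^2\leq R^2.
$$
As $|u|+\|z\|\leq\sqrt2R<\frac32R$, we get $L^2>0$ and $0<h\cdot L\leq\frac52R$.
\end{proof}

\begin{prop}\label{prop:thin}
If $h-b\delta$ is nef on $S^{[n]}$ and $h^2>0$, then
$(n-1)^2b^2\leq\frac{25}{16}\rho^2e\,h^2$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:curve} the class $h$ is nef on $S$, so it lies in the positive cone.
Apply Lemma~\ref{lem:curve} to the divisor given by Lemma~\ref{lem:small}.
\end{proof}

\section{The isometry group of the chamber}

We return to the notation of Section~\ref{ss:disjoint}. Let $y\in P_n$ have negative
square prime to $\ell$, and put $L=y^\perp\cap P_n$. By Lemma~\ref{lem:disjoint}(2) we can
apply Lemma~\ref{lem:pell}(1) to $L$. Take a power of the resulting isometry which acts
trivially on $A_L$, and extend it by the identity on $\ZZ y$. Since
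$$
L\oplus\ZZ y\subset P_n\subset P_n^\ast\subset(L\oplus\ZZ y)^\ast,
$$
we obtain an element $u_y\in SO(P_n)$ acting trivially on $A_{P_n}$. It has infinite
order, it preserves $\Pos$, and $\QQ y$ is its only rational eigenline.

\begin{prop}\label{prop:dense}
There is a subgroup $\Gamma_n\subset SO(P_n)$, generated by two elements, which preserves
$\cC_n$, acts trivially on $A_{P_n}$ and is Zariski dense in $SO(P_n\otimes\CC)$.
\end{prop}

\begin{proof}
Let $w$ be a short vector whose wall meets the closure of $\cC_n$. We claim that $u_w$
preserves $\cC_n$. By Lemma~\ref{lem:disjoint}, the connected set $w^\perp\cap\Pos$ lies
strictly on one side of every other wall, and $\cC_n$ lies on the same side. These
conditions, together with the sign of $(\,\cdot\,,w)$, define $\cC_n$. The isometry $u_w$
fixes $w$, preserves $w^\perp\cap\Pos$ and permutes the other walls. This proves the claim.

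The claim applies to $\delta$. To find a second wall, put $y=F+\delta$, whose square is
negative and prime to $\ell$. The vector $w_0=u_y(\delta)$ is short and is not proportional
to $\delta$. Its wall lies on one side of $\delta^\perp$. After applying the isometry which
fixes $H$ and $F$ and changes the sign of $\delta$, we may assume that this is the side
$(\,\cdot\,,\delta)>0$. The segment from $H$ to a point of this wall starts by entering
$\cC_n$. The first wall that it then meets is that of a short vector $w\notin\QQ\delta$ to
which the claim applies. We put $\Gamma_n=\langle u_\delta,u_w\rangle$.

The group $SO(P_n\otimes\CC)\cong PGL_2(\CC)$ acts on the conic of isotropic lines. The
Zariski closures of $\langle u_\delta\rangle$ and $\langle u_w\rangle$ are one-dimensional
tori, whose fixed points are the isotropic lines in $\delta^\perp$ and in $w^\perp$
respectively. The line $\delta^\perp\cap w^\perp$ is rational, so it is not isotropic by
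Lemmas~\ref{lem:disjoint}(2) and~\ref{lem:pell}(1). The two tori thus have no common fixed
point. But a proper connected algebraic subgroup of $PGL_2(\CC)$ is solvable, and so fixes a
point of the conic. Hence $\Gamma_n$ is Zariski dense.
\end{proof}

Let $\Sigma$ be a finite set of primes not dividing $2tM$, let $f$ be their product, and put
$$
N_f=\ZZ H\oplus\ZZ fF .
$$
For $p\in\Sigma$ the $p$-primary part of $A_{N_f}$ is cyclic of order $p^2$. We view
$\eps\in\{\pm1\}^\Sigma$ as the isometry of $A_{N_f}$ which is multiplication by $\eps_p$ on
the $p$-primary part for $p\in\Sigma$, and the identity on the other primary parts.

\begin{prop}\label{prop:signs}
There is an integer $p_0$, depending only on $t$, $m$ and $M$, with the following property.
Assume that all primes in $\Sigma$ exceed $p_0$. Then for every $\eps\in\{\pm1\}^\Sigma$ and
every $2\leq n\leq m$, the sublattice $N_f\oplus\ZZ\delta$ of $P_n$ has an isometry $g$ which
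preserves $\cC_n$ and acts as $\eps\oplus\id$ on $A_{N_f}\oplus A_{\ZZ\delta}$.
\end{prop}

\begin{proof}
Take $p_0\geq 2tMm$ so large that Proposition~\ref{prop:approx} holds for
$\Gamma_2,\dots,\Gamma_m$. Fix $n$ and $\eps$, and write $Q=N_f\oplus\ZZ\delta$. For
$p\in\Sigma$ the $\ZZ_p$-lattice $K_p=\ZZ_pH\oplus\ZZ_p\delta$ is unimodular, $F^2$ is a unit,
and
$$
Q\otimes\ZZ_p=K_p\oplus p\ZZ_pF,\qquad Q^\ast\otimes\ZZ_p=K_p\oplus p^{-1}\ZZ_pF.
$$

If $\eps_p=1$, put $g_p=\id$. If $\eps_p=-1$, choose $y\in K_p$ with $y^2=F^2$. This is
possible because a unimodular binary form over $\ZZ_p$, $p$ odd, represents every unit. Let
$g_p$ be the product of the reflections in $F$ and in $y$. In both cases $g_p$ lies in
$SO(P_n\otimes\ZZ_p)$, has trivial spinor norm, preserves $K_p$ and maps $F$ to $\eps_pF$. So
it preserves $Q\otimes\ZZ_p$ and acts as $\eps_p$ on the $p$-primary part of $A_Q$.

Choose $g\in\Gamma_n$ congruent to $g_p$ modulo $p^2$ for all $p\in\Sigma$. Then
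$$
(g-g_p)(Q^\ast\otimes\ZZ_p)\subset(g-g_p)(p^{-1}P_n\otimes\ZZ_p)\subset pP_n\otimes\ZZ_p
\subset Q\otimes\ZZ_p.
$$
Hence $g$ also preserves $Q\otimes\ZZ_p$ and acts as $\eps_p$ on the $p$-primary part of
$A_Q$. For $p\notin\Sigma$ we have $Q\otimes\ZZ_p=P_n\otimes\ZZ_p$, and $g$ acts trivially on
the $p$-primary part of $A_Q$ because it acts trivially on $A_{P_n}$.
\end{proof}

\section{Isomorphisms between Hilbert schemes}

\subsection{Changing the gluing}\label{ss:gluing}

Let $N\subset\Lambda$ be a primitive sublattice of signature $(1,1)$, let $H\in N$ have
positive square, and put $T=N^\perp$. The group $\Lambda/(N\oplus T)$ is the graph of an
anti-isometry $\gamma\colon A_N\to A_T$, and conversely every anti-isometry defines an even
unimodular overlattice of $N\oplus T$ \cite[Proposition~1.6.1]{Nikulin}.

Let $\Sigma$ be a set of $k$ odd primes $p$ for which the $p$-primary part of $A_N$ is cyclic
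and non-trivial. The isometry group of such a part is $\{\pm1\}$. We thus have a homomorphism
$\chi\colon O(N)\to\{\pm1\}^\Sigma$, and each $\eps\in\{\pm1\}^\Sigma$ defines an isometry of
$A_N$ as above. The lattice
$$
\Lambda_\eps=\{(x,\tau)\in N^\ast\oplus T^\ast\mid\bar\tau=\gamma\eps(\bar x)\}
$$
is even and unimodular of signature $(3,19)$, hence isometric to $\Lambda$. For the neutral
element $\mathbf 1$ we have $\Lambda_{\mathbf 1}=\Lambda$.

Let $\omega\in T_\CC$ satisfy $\omega^2=0$ and $(\omega,\bar\omega)>0$. We call $\omega$
\emph{very general} if it is not orthogonal to any non-zero vector of $T$, and is not an
eigenvector of any isometry of $T$ other than $\pm\id$. This excludes countably many proper
linear subspaces, so very general periods are dense in the period domain of $T$. By the
surjectivity of the period map~\cite[Chapter~7]{Huybrechts}, there is a K3 surface $S_\eps$
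with an isometry $H^2(S_\eps,\ZZ)\cong\Lambda_\eps$ sending $H^{2,0}$ to $\CC\omega$. If
$\omega$ is very general then $\NS(S_\eps)=N$. Changing the sign of the isometry if necessary,
we assume that $H$ is in the positive cone of $S_\eps$.

\begin{lemma}\label{lem:count}
If $\omega$ is very general, the surfaces $S_\eps$ form at least $2^{k-3}$ isomorphism classes.
\end{lemma}

\begin{proof}
An isomorphism $S_\eps\cong S_{\eps'}$ gives a Hodge isometry $\Lambda_\eps\to\Lambda_{\eps'}$.
Up to sign it is $u\oplus\id_T$ with $u\in O(N)$. It respects the gluings, so $\eps=\eps'\bar u$
on $A_N$, and $\eps\eps'=\chi(u)$. By Lemma~\ref{lem:pell}(2), each isomorphism class occurs for
at most $8$ values of $\eps$.
\end{proof}

\begin{lemma}\label{lem:extend}
Let $\delta^2=2-2n$ and let $g$ be an isometry of $N\oplus\ZZ\delta$ acting as $\eps\oplus\id$
on $A_N\oplus A_{\ZZ\delta}$. Then $g\oplus\id_T$ extends to a Hodge isometry
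$$
\Phi\colon H^2(S_{\mathbf 1}^{[n]},\ZZ)\longrightarrow H^2(S_\eps^{[n]},\ZZ),
$$
and $\Phi(\delta)-\delta$ is divisible by $2n-2$.
\end{lemma}

\begin{proof}
The two lattices are the overlattices of $N\oplus\ZZ\delta\oplus T$ defined by the subgroups
$\{(a,0,\gamma a)\}$ and $\{(a,0,\gamma\eps a)\}$ of $A_N\oplus A_{\ZZ\delta}\oplus A_T$. As
$\eps^2=\id$, the map $g\oplus\id_T$ sends the first subgroup onto the second. It fixes
$\omega$, so it is a Hodge isometry. The last assertion holds because $g$ fixes the class of
$\delta/(2n-2)$.
\end{proof}

\subsection{Main result}\label{ss:main}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Fix a primitive vector $H\in\Lambda$ of square $2t$. Its orthogonal complement $\Lambda'$ has
signature $(2,19)$ and contains a copy of $U$. The space $\cF_{2t}$ is an open subset of an
arithmetic quotient of
$$
\Omega=\{[\omega]\in\PP(\Lambda'_\CC)\mid\omega^2=0,\ (\omega,\bar\omega)>0\}.
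$$
It suffices to construct the surfaces so that the period of $S_1$ lies in a given non-empty
open set $V\subset\Omega$.

\emph{Step 1: the lattice.} Let $\mathcal O$ be the set of non-zero $x\in\Lambda'_\RR$ which
are orthogonal to some point of $V$. This is a non-empty cone of vectors of negative square. It
is open: view points of $\Omega$ as oriented positive planes, and project a plane orthogonal to
$x$ into $x'^\perp$ for $x'$ near $x$.

Choose $\ell$ as in~\eqref{eq:ell} and $x_0\in U\subset\Lambda'$ with $x_0^2=-2\ell$. A
non-empty open cone contains arbitrarily large balls, so $\mathcal O$ contains a vector
$x\in x_0+\ell^2\Lambda'$. Then $x^2=-2M$, where $M>0$ is divisible by $\ell$ but not by
$\ell^2$. Let $p_0$ be given by Proposition~\ref{prop:signs} for this $M$.

The saturation of $\ZZ H\oplus\ZZ x$ has rank two, so it embeds primitively in $U^{\oplus2}$.
Its primitive embedding in $\Lambda$ is unique up to isometry~\cite[Theorem~1.14.4]{Nikulin}.
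Hence there are isotropic vectors $z,z'\in\Lambda$, orthogonal to $H$ and $x$, with $(z,z')=1$.
Choose $k\geq3$ with $2^{k-3}\geq r$. Let $\Sigma$ be a set of $k$ primes greater than $p_0$,
whose product $f$ is so large that $fx+z\in\mathcal O$. Put
$$
N=\ZZ H\oplus\ZZ(fx+z).
$$
This sublattice is primitive. Indeed, if $\alpha H+\beta(fx+z)\in\Lambda$ with
$\alpha,\beta\in\QQ$, then pairing with $z'$ gives $\beta\in\ZZ$, and then $\alpha\in\ZZ$. Since
$(fx+z)^2=-2Mf^2$, we may identify $N$ with $N_f$.

\emph{Step 2: the surfaces.} As $fx+z\in\mathcal O$, the set $V$ meets the period domain of
$T=N^\perp$. Choose a very general $\omega$ in the intersection, and form the surfaces $S_\eps$
of Section~\ref{ss:gluing}. They have Picard number two, and $H$ is a primitive ample class on
each of them by Proposition~\ref{prop:chamber}. By Lemma~\ref{lem:count} we can choose among them
$r$ pairwise non-isomorphic surfaces, the first being $S_{\mathbf 1}$, whose period lies in $V$.

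\emph{Step 3: the isomorphisms.} Fix $\eps$ and $2\leq n\leq m$. Let $g$ be given by
Proposition~\ref{prop:signs} and let $\Phi$ be its extension given by Lemma~\ref{lem:extend}. We
have $\Phi(\cC_n)=\cC_n$. By Proposition~\ref{prop:chamber}, the classes in $\cC_n$ are ample both
on $S_{\mathbf 1}^{[n]}$ and on $S_\eps^{[n]}$. Proposition~\ref{prop:torelli} now gives
$S_{\mathbf 1}^{[n]}\cong S_\eps^{[n]}$.
\end{proof}

\begin{rem}\label{rem:rank1}
Picard number two is the smallest possible when $r\geq3$. If $S$ has Picard number one, an
isomorphism $S^{[n]}\cong S'^{[n]}$ sends the polarization of $S'$ to one of the two boundary rays
of the nef cone of $S^{[n]}$. This ray determines $\pm\delta'$, hence the Hodge lattice
$H^2(S',\ZZ)=\delta'^\perp$, hence $S'$.
\end{rem}

\subsection{Large values of $n$}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $\varphi\colon S^{[n]}\to S'^{[n]}$ be an isomorphism, with $n-1\geq4\rho^2e$. The class
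$\varphi^\ast\delta'$ is algebraic, has square $2-2n$, and its pairing with every integral class is
divisible by $2n-2$. As $H^2(S,\ZZ)$ is unimodular,
$$
\varphi^\ast\delta'=(2n-2)c-j\delta,\qquad c\in\NS(S),\quad j\in\ZZ,\quad j^2=(2n-2)c^2+1 .
$$
In particular $c^2\geq0$. Let $h'$ be ample on $S'$ and write $\varphi^\ast h'=h-b\delta$. This
class is nef, has positive square and is orthogonal to $\varphi^\ast\delta'$. Thus $b\geq0$,
$h^2>0$ and $h\cdot c=bj$.

Suppose that $c\neq0$. By the Hodge index theorem $h\cdot c\neq0$, so $b>0$.

\emph{First case: $c^2=0$.} Then $j=\pm1$ and one of $\pm c$ is effective. Lemma~\ref{lem:curve}
gives $b=|h\cdot c|\geq(n-1)b$, which is absurd since $n\geq5$.

\emph{Second case: $c^2\geq2$.} The Hodge index theorem gives
$$
h^2\leq\frac{(h\cdot c)^2}{c^2}=b^2\Bigl(2n-2+\frac1{c^2}\Bigr)\leq\frac52(n-1)b^2 .
$$
With Proposition~\ref{prop:thin} we get $n-1\leq\frac{125}{32}\rho^2e<4\rho^2e$, again a
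contradiction.

So $c=0$ and $\varphi^\ast\delta'=\pm\delta$. The sign is positive, because $2\delta$ and
$2\delta'$ are effective. Therefore $\varphi^\ast$ restricts to a Hodge isometry
$H^2(S',\ZZ)\to H^2(S,\ZZ)$ sending $h'$ to $h$. For small $\beta>0$ the class
$h-\beta\delta=\varphi^\ast(h'-\beta\delta')$ is ample, so $h$ is ample on $S$ by
Lemma~\ref{lem:curve} and the Nakai--Moishezon criterion. By the Torelli theorem for K3
surfaces~\cite[Chapter~7]{Huybrechts}, the restriction is induced by an isomorphism
$\psi\colon S\to S'$. Now $\varphi$ and $\psi^{[n]}$ agree on $H^2$, and $\Aut(S^{[n]})$ acts
faithfully on $H^2(S^{[n]},\ZZ)$ by~\cite[Proposition~10]{Beauville2}. Hence $\varphi=\psi^{[n]}$.
\end{proof}

\section{Examples}

The integer $p_0$ in Proposition~\ref{prop:signs} was not made explicit. For Hilbert squares of
quartics all flopping walls can be avoided, and this leads to explicit lattices.

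\begin{prop}
Let $\Delta\equiv1\pmod8$ be a positive integer which is divisible by $25$, is not a square, and
has $k$ distinct prime factors. There are at least $2^{k-3}$ pairwise non-isomorphic smooth quartic
surfaces with N\'eron--Severi lattice
$$
N=\begin{pmatrix}4&1\\1&(1-\Delta)/4\end{pmatrix}
$$
whose Hilbert squares are isomorphic.
\end{prop}

\begin{proof}
The lattice $N$ is even and $A_N$ is cyclic of order $\Delta$. Embed $N$ primitively in $\Lambda$,
let $H$ be the first basis vector and let $\Sigma$ be the set of prime factors of $\Delta$.
Section~\ref{ss:gluing} gives surfaces $S_\eps$ in at least $2^{k-3}$ isomorphism classes.

For $a=(x,y)\in N$ we have $4a^2=(4x+y)^2-\Delta y^2$. As $\Delta$ is not a square, $N$ has no
non-zero isotropic vector. As $-8$ is not a square modulo $5$, it has no vector of square $-2$. So
$H$ is very ample on each $S_\eps$ by Saint-Donat's theorem~\cite{SD}. Next, $(2a+j\delta)^2=-10$
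would mean
$$
(4x+y)^2-\Delta y^2-2j^2=-10 .
$$
Since $2$ is not a square modulo $5$, both $4x+y$ and $j$ would be divisible by $5$, and the left side
by $25$. So there is no such class. By Proposition~\ref{prop:walls}, the ample cone of $S_\eps^{[2]}$
contains a Weyl chamber for the group generated by the reflections in the vectors of square $-2$ of
$N\oplus\ZZ\delta$.

The lattice $N\oplus\ZZ\delta$ is indefinite of rank three with cyclic discriminant group. Every
isometry of this group is therefore induced by an isometry of the
lattice~\cite[Theorem~1.14.2]{Nikulin}. Lemma~\ref{lem:extend} then gives a Hodge isometry
$H^2(S_{\mathbf 1}^{[2]},\ZZ)\to H^2(S_\eps^{[2]},\ZZ)$. After composing it with $\pm\id$ and with
reflections as above, we may assume that it maps some ample class to an ample class. The divisibility
condition in Proposition~\ref{prop:torelli} is automatic for $n=2$, because the discriminant group of
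$H^2$ has order two. Thus $S_{\mathbf 1}^{[2]}\cong S_\eps^{[2]}$.
\end{proof}

For instance, $\Delta=132825=3\cdot5^2\cdot7\cdot11\cdot23$ gives at least four non-isomorphic smooth
quartics with N\'eron--Severi lattice
$\left(\begin{smallmatrix}4&1\\1&-33206\end{smallmatrix}\right)$ and the same Hilbert square.

\end{document}
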